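\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Structurally stable chain classes]{A Short Proof That Codimension One
Structurally Stable Chain Classes Are Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a hyperbolic periodic point, of index $1$ or $\dim M-1$, of
a diffeomorphism of a closed manifold $M$. X. Wen and L. Wen showed
that the chain class of $p$ is hyperbolic if it is structurally stable.
We give a short proof of their theorem. The main point is that, when the
index is $1$ and the chain class is a homoclinic class with a dominated
splitting, all homoclinic points carry stable arcs of a uniform size.
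These arcs allow us to close orbit segments inside the class, and one
estimate then makes both bundles hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold, and let ${\rm Diff}(M)$ be its
space of $C^1$ diffeomorphisms, with the $C^1$ topology. Fix
$f\in{\rm Diff}(M)$. A finite sequence $x_0,\dots,x_n$, $n\ge1$, is a
{\it $\delta$-pseudo orbit} if $d(fx_i,x_{i+1})<\delta$ for $0\le i<n$.
The {\it chain class} $C_f(p)$ of a periodic point $p$ consists of the
points that can be joined to $p$, in both directions, by
$\delta$-pseudo orbits for every $\delta>0$. It is compact and
invariant.

A compact invariant set is {\it hyperbolic} if the tangent bundle over
it is the direct sum of two invariant subbundles, one exponentially
contracted by $Df$ and the other by $Df^{-1}$. Ma\~n\'e \cite{Man2}
proved the stability conjecture of Palis and Smale: the chain recurrent
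set of a structurally stable diffeomorphism is hyperbolic. To ask the
same question about one chain class, one uses the continuation $p_g$ of
a hyperbolic periodic point $p$, which is defined for $g$ near $f$. The
{\it index} of $p$ is the dimension of its stable manifold.

\begin{definition}
The chain class $C_f(p)$ of a hyperbolic periodic point $p$ is {\it
structurally stable} if $g|_{C_g(p_g)}$ is topologically conjugate to
$f|_{C_f(p)}$ for all $g$ in some neighborhood $\mathcal U$ of $f$.
\end{definition}

The conjugacy need not be close to the identity, nor send $p$ to $p_g$.
The purpose of this paper is to give a simpler proof of the following
result.

\bigskip
\noindent{\bf Theorem A} (X. Wen and L. Wen \cite{WW}). {\it A
structurally stable chain class $C_f(p)$ is hyperbolic whenever $p$ has
index $1$ or $\dim M-1$.}
\bigskip

The class is not assumed to be locally maximal, so a periodic orbit
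found near it need not belong to it. In \cite{WW} this difficulty is met
by applying Liao's selecting lemma to a minimally non-contracting set,
and then studying the central dynamics over a minimal subset. That gives
the contraction of one bundle for generic $f$. A theorem of Bonatti, Gan
and Yang \cite{BGY} treats the other bundle, and a theorem on robust
shadowing \cite{WGW} removes the genericity. X. Wen \cite{Wen} adapted
this scheme to homoclinic classes. Wang \cite{Wang} then settled the
problem for homoclinic classes of every index. He deduced it from a
generic theorem on weak periodic orbits, whose proof requires three
further connecting perturbations. Recently F. Yang and J. Yang
\cite{YY} announced a general result on one-dimensional extremal
bundles, based on distortion estimates for smooth maps.

None of these results is used here. Besides standard hyperbolic theory,
we need Gourmelon's form of Franks' lemma, the Liao--Ma\~n\'e lemma on
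periodic cocycles, plaque families, Liao's closing lemma, and the generic
equality of chain classes and homoclinic classes \cite{BC}. Each is
stated where it is needed. The argument is specific to codimension one.

Here is the plan, for index $1$. Section 2 gives uniform estimates for
the periodic orbits homoclinically related to $p_g$. This step follows
\cite{WW}, as does the idea of treating generic diffeomorphisms first.
Sections 3 and 4 involve no perturbation. They show that the estimates
imply hyperbolicity as soon as the chain class is a homoclinic class. In
Section 3 we prove that all homoclinic points have stable arcs of a
uniform size: otherwise a limit of such arcs would lie in the class and
stay short in the past, which the density of homoclinic points forbids.
In Section 4 these arcs are used to insert orbit segments into periodic
orbits related to $p$. In Section 5 we return from generic
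diffeomorphisms to $f$ by counting periodic points.

Several ingredients come from earlier work. Arcs with short iterates go
back to Pujals and Sambarino \cite{PS}; see also \cite{PoS} for
codimension one homoclinic classes. Central arcs lying in a chain class
are used in \cite{BGW}, \cite{Cro} and \cite{WW}. The simplification in
Section 3 comes from taking the arcs in $W^s(p)$, so that one of the two
chain relations is automatic. In Section 4, bounding the gaps between
Pliss times follows \cite{BGY}, where one bundle is assumed to be
contracting. Padding a weak segment with time spent near a saddle is a
device found in \cite{Wen} and \cite{Wang}.

\section{Periodic points related to $p$}

Two hyperbolic periodic points are {\it homoclinically related} if the
unstable manifold of each orbit has a transverse intersection with the
stable manifold of the other. Let $P_g$ be the set of periodic points of
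$g$ homoclinically related to $p_g$. Its closure is the {\it homoclinic
class} $H(p_g,g)$, which is also the closure of the set of transverse
homoclinic points of ${\rm Orb}(p_g)$. We write $C_g=C_g(p_g)$, and
$\pi(q)$ for the period of $q$.

In this section $p$ is a saddle of any index and $C_f(p)$ is structurally
stable, with $\mathcal U$ open. Two facts will be used.
\begin{itemize}
\item[(a)] If $g_k\to g$ in $\mathcal U$, $x_k\in C_{g_k}$ and
$x_k\to x$, then $x\in C_g$.
\item[(b)] For each $n\ge1$, the number of fixed points of $g^n$ in
$C_g$ is finite and the same for all $g\in\mathcal U$.
\end{itemize}
The first is immediate from the definition of a chain class. The second
holds because $\mathcal U$ contains a Kupka--Smale diffeomorphism.

\begin{lemma}\label{weak}
There are a neighborhood $\mathcal V_0\subset\mathcal U$ of $f$ and
$\rho_0\in(0,1)$ such that, for $g\in\mathcal V_0$ and $q\in P_g$, no
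eigenvalue of $D_qg^{\pi(q)}$ has modulus in $(\rho_0,\rho_0^{-1})$.
\end{lemma}

\begin{proof}
Suppose not. Passing to inverses if necessary, we find $g$ arbitrarily
close to $f$ and $q\in P_g\setminus{\rm Orb}(p_g)$ such that
$A=D_qg^{\pi(q)}$ has spectral radius $\rho<1$ on $E^s(q)$, with $\rho$
arbitrarily close to $1$. The homoclinic relation survives small
perturbations. So we may assume that $A$ has an eigenvalue $\rho\zeta$
with $\zeta$ a root of unity, and that in the exponential chart at $q$
we have $g^{\pi(q)}=A$ on a ball $B$ about $q=0$, with
$g^jB\cap B=\emptyset$ for $0<j<\pi(q)$.

Choose $x\in E^s(q)\cap W^u({\rm Orb}(p_g))$ and
$y\in E^u(q)\cap W^s({\rm Orb}(p_g))$ with $A^kx,A^{-k}y\in B$ for all
$k\ge0$. Let $B'\subset B$ be a ball about $0$, of radius $\eta$, which
misses ${\rm Orb}(p_g)$, the backward orbit of $x$ and the forward orbit
of $y$, and satisfies $A^k(B'\cap E^s(q))\subset B$ for all $k\ge0$. Fix
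a smooth function $\alpha:\mathbb R\to[0,1]$ equal to $1$ near $0$ and
supported in $(-1,1)$. For $0\le t\le t_*=\rho^{-1}-1$ put
$$\theta_t(v)=\bigl(1+t\alpha(|v|/\eta)\bigr)v,\qquad g_t=g\circ\theta_t.$$
The map $\theta_t$ is supported in $B'$ and is $O(t)$-close to the
identity in the $C^1$ topology, uniformly in $\eta$. Hence we may assume
that $g_t\in\mathcal U$ for all these $t$.

On $B$ we have $g_t^{\pi(q)}=A\theta_t$. By the choice of $B'$, the
forward iterates of $x$ under this map stay in $B$. The $k$-th one is
$A^kx$ multiplied by a factor in $[1,(1+t)^k]$, so they tend to $q$ when
$t<t_*$. The $k$-th backward iterate of $y$ is $A^{-k}y$ multiplied by a
factor in $(0,1]$, so these iterates also tend to $q$. The other halves
of the two orbits are unchanged. Thus $q\in C_{g_t}$ for $t<t_*$, and by
(a) for $t=t_*$ too.

Near $q$ the return map of $g_{t_*}$ is $\rho^{-1}A$, which has the
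eigenvalue $\zeta$. So some iterate of $g_{t_*}$ fixes every point of a
segment through $q$. Such a segment lies in one chain class, which must
be $C_{g_{t_*}}$. This contradicts (b).
\end{proof}

Given $g$ and $m\ge1$, write $T=g^m$, and for a periodic saddle $q$ put
$$\phi(q)=\log\|DT|_{E^s(q)}\|,\qquad \psi(q)=\log\|DT^{-1}|_{E^u(q)}\|.$$

\begin{definition}
Let $c>0$. A $g$-invariant set of periodic saddles is {\it
$(m,c)$-uniform} if each of its points $q$ satisfies:
\begin{itemize}
\item[(U1)] $\phi(q)+\psi(Tq)\le-c$;
\item[(U2)] the averages of $\phi$ and of $\psi$ over the $T$-orbit of
$q$ are at most $-c$.
\end{itemize}
\end{definition}

Since norms are submultiplicative, $m$ may be replaced by any of its
multiples. We recall two results on perturbations of the derivative
along a periodic orbit. Both concern isomorphisms
$A_i:T_{g^iq}M\to T_{g^{i+1}q}M$, $0\le i<\pi(q)$, and their {\it
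product} $A_{\pi(q)-1}\cdots A_0$.

\begin{Proposition}[\cite{Liao2}, {\cite[Lemma II.3]{Man1}}]\label{LM}
Consider a family of periodic saddle orbits of possibly different
diffeomorphisms $g$, with $\|Dg^{\pm1}\|$ uniformly bounded. Suppose
there is $\epsilon>0$ such that, along each of these orbits, the product
is hyperbolic whenever $\|A_i-D_{g^iq}g\|<\epsilon$ for all $i$. Then
there are $m\ge1$ and $K,c>0$ such that every point $q$ of these orbits
with $k=[\pi(q)/m]\ge1$ satisfies {\rm (U1)} and
$$\sum_{i=0}^{k-1}\phi(T^iq)\le K-2ck,\qquad
\sum_{i=0}^{k-1}\psi(T^{-i}q)\le K-2ck.$$
\end{Proposition}

\begin{Proposition}[\cite{Gou}]\label{FG}
Let $q\in P_g\setminus{\rm Orb}(p_g)$. Let $(A_{i,t})_{t\in[0,1]}$ be a
continuous path with $A_{i,0}=D_{g^iq}g$ and
$\|A_{i,t}^{\pm1}-A_{i,0}^{\pm1}\|<\epsilon$, whose product is hyperbolic
for every $t$. Then there is $g'$, $\epsilon$-close to $g$ in the $C^1$
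topology and equal to $g$ on ${\rm Orb}(q)$ and near ${\rm Orb}(p_g)$,
such that $D_{g^iq}g'=A_{i,1}$ and $q\in P_{g'}$.
\end{Proposition}

\begin{Proposition}\label{uniform}
There are $m\ge1$, $c>0$ and a neighborhood
$\mathcal V\subset\mathcal V_0$ of $f$ such that $P_g$ is
$(m,c)$-uniform for every $g\in\mathcal V$.
\end{Proposition}

\begin{proof}
For $\mathcal V$ and $\epsilon$ small, the orbits in $P_g$,
$g\in\mathcal V$, satisfy the hypothesis of Proposition \ref{LM}. This is
clear for ${\rm Orb}(p_g)$. If it fails for another orbit, join the
derivative to the offending $(A_i)$ by a straight path, and stop just
before the product first ceases to be hyperbolic. Proposition \ref{FG}
then gives $g'\in\mathcal V_0$ contradicting Lemma \ref{weak}.

Take $m,K,c$ from Proposition \ref{LM}. If $[\pi(q)/m]\ge K/c$, summing
its inequalities over consecutive blocks gives (U2). The remaining orbits
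have bounded periods. Their return maps have bounded norms and, by Lemma
\ref{weak}, spectra bounded away from the unit circle. Hence, after
replacing $m$ by a fixed multiple, we have $\phi,\psi\le-c$ at every
point of these orbits.
\end{proof}

\section{Stable arcs of uniform size}

In this section and the next we prove the following criterion, in which
$f$ is not assumed to be generic or structurally stable.

\begin{theorem}\label{criterion}
Let $p$ be a periodic saddle of $f$ of index $1$ with $C_f(p)=H(p,f)$.
If $P_f$ is $(m,c)$-uniform for some $m$ and $c$, then $C_f(p)$ is
hyperbolic.
\end{theorem}

Write $\Lambda=C_f(p)$. We may assume that $T=f^m$ fixes $p$. Let
$\mathcal H$ be the set of transverse intersections of the manifolds
$W^s(p)$ and $W^u(p)$ of this fixed point. Then
\begin{equation}\label{dense}
\Lambda=\bigcup_{j=0}^{m-1}f^j(\overline{\mathcal H}).
\end{equation}
Indeed, if $z$ is a transverse intersection of $W^u(p)$ and $W^s(f^jp)$,
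then $p,f^jp,f^{2j}p,\dots$ form a cycle of transverse connections. By
the inclination lemma $W^s(p)$ accumulates on $W^s(f^jp)$ in the $C^1$
topology, so $z\in\overline{\mathcal H}$.

By (U1), the splitting $E^s\oplus E^u$ over $P_f$ extends to a continuous
dominated splitting $E\oplus F$ over $\Lambda$, with $\dim E=1$. It
extends further to the maximal $T$-invariant set $\Lambda'$ of a compact
neighborhood $U$ of $\Lambda$; see \cite[Appendix B]{BDV}. Extend $\phi$
and $\psi$ to $\Lambda'$ using $E$ and $F$, and put
$$\Phi_n(x)=\sum_{i=0}^{n-1}\phi(T^ix),\qquad
\Psi_n(x)=\sum_{i=1}^{n}\psi(T^ix).$$
By (U1) and (U2),
\begin{equation}\label{dom}
\Phi_n+\Psi_n\le-cn\ \text{ on }\Lambda,\qquad
\phi,\psi\le-c\ \text{ on }{\rm Orb}(p).
\end{equation}
Fix a bound $N\ge c$ for $|\phi|$ and $|\psi|$, and set
$$\varepsilon=\frac{c^2}{100N}\le\frac c{100}.$$

The plaque family theorem \cite[Theorem 5.5]{HPS} provides $C^1$ discs
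$D^E(x)$ and $D^F(x)$, tangent at $x\in\Lambda'$ to $E(x)$ and $F(x)$.
They depend continuously on $x$ in the $C^1$ topology and are locally
invariant under $T$. A subscript $r$ will denote the closed ball of
radius $r$ about $x$ inside the disc. By continuity we can fix $\delta>0$
as follows.
\begin{itemize}
\item[(D1)] $U$ contains the $\delta$-neighborhood of $\Lambda$, and
$\phi$ and $\psi$ vary by less than $\varepsilon$ between points at
distance at most $3\delta$.
\item[(D2)] $T^{\pm1}$ maps $D^E_\delta(x)$ and $D^F_\delta(x)$ into the
corresponding discs at $T^{\pm1}x$. In $D^E_\delta(x)$, the map $T$
multiplies lengths by factors between $e^{\phi(x)-\varepsilon}$ and
$e^{\phi(x)+\varepsilon}$. In $D^F_\delta(x)$, the map $T^{-1}$
multiplies lengths by at most $e^{\psi(x)+\varepsilon}$.
\item[(D3)] $D^E_\delta(x)$ and $D^F_\delta(y)$ are transverse wherever
they meet. For each $r\in(0,\delta]$ there is $\eta(r)>0$ such that
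$D^E_r(x)$ meets $D^F_r(y)$ whenever $d(x,y)<\eta(r)$.
\end{itemize}
Induction on $n$, using (D2), gives the usual consequence:
\begin{itemize}
\item[(D4)] If $\Psi_n(T^{-n}x)\le-2\varepsilon n$ for all $n\ge0$, then
$T^{-n}D^F_\delta(x)\subset D^F_{\delta e^{-\varepsilon n}}(T^{-n}x)$ for
all $n\ge0$, and so $D^F_\delta(x)\subset W^u(x)$. The same holds for
$D^E_\delta(x)$ and forward iterates if $\Phi_n(x)\le-2\varepsilon n$ for
all $n\ge0$.
\end{itemize}

\begin{Proposition}\label{arcs}
There is $r\in(0,\delta]$ such that, for all $x\in\mathcal H$ and
$n\ge0$,
$$D^E_r(x)\subset W^s(p),\qquad T^nD^E_r(x)\subset D^E_\delta(T^nx),
\qquad \Phi_n(x)\le\varepsilon n+\log(\delta/r).$$
\end{Proposition}

\begin{proof}
The last assertion follows from the second and (D2). Write $|J|$ for the
length of an arc $J$. Given $x\in\mathcal H$, choose $n_0$ with
$\phi(T^nx)\le-2\varepsilon$ for $n\ge n_0$. On either side of $x$ in
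$D^E_\delta(x)$ there is an arc $J$, with endpoint $x$, such that
$\max_{0\le n\le n_0}|T^nJ|=\delta$. By (D2), and by (D4) at $T^{n_0}x$,
we have $T^nJ\subset D^E_\delta(T^nx)$ for all $n\ge0$, and
$J\subset W^s(p)$. It suffices to bound $|J|$ from below, independently
of $x$ and of the side.

Suppose that such arcs $J_k$, with endpoints $x_k$, have $|J_k|\to0$.
Choose $n_k$ so that $I_k=T^{n_k}J_k$ has length $\delta$. Then
$n_k\to\infty$. Along a subsequence, $I_k$ converges in the $C^1$
topology to one half $I$ of $D^E_\delta(y)$, for some $y\in\Lambda$, and
$T^{-n}I\subset D^E_\delta(T^{-n}y)$ for all $n\ge0$. Since
$|T^{-n}I|\le\delta=|I|$, (D2) and \eqref{dom} give
\begin{equation}\label{past}
\Phi_n(T^{-n}y)\ge-\varepsilon n,\qquad
\Psi_n(T^{-n}y)\le-(c-\varepsilon)n\qquad(n\ge0).
\end{equation}

The arc $I$ lies in $\Lambda$. To see this, let $w\in I$ be the limit of
$w_k\in I_k$. We can go from $p$ to $w$ by following the orbit of $x_k$,
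jumping from $x_k$ to $T^{-n_k}w_k\in J_k$, following the orbit of that
point, and jumping from $w_k$ to $w$. We can return by jumping from $w$
to $w_k\in W^s(p)$. All these jumps tend to zero.

As $\Lambda=H(p,f)$, there are points
$z\in\Lambda\cap W^u({\rm Orb}(p))$ arbitrarily close to the midpoint of
$I$. By transversality we can choose $z$ so that $D^F_\delta(z)$ meets
$I$. We claim that for all $n\ge0$,
$$T^{-n}D^F_\delta(z)\subset D^F_\delta(T^{-n}z),
\quad\text{and hence}\quad d(T^{-n}z,T^{-n}y)\le2\delta.$$
Indeed, if this holds for all indices less than $n$, then (D1) and
\eqref{past} give $\Psi_n(T^{-n}z)\le-(c-2\varepsilon)n\le-\varepsilon n$,
and (D2) gives the inclusion for $n$.

By the claim, (D1) and \eqref{past}, we have
$\Phi_n(T^{-n}z)\ge-2\varepsilon n$ for all $n$. But $T^{-n}z$ converges
to a point of ${\rm Orb}(p)$, where $\phi\le-c$. This contradiction
proves the proposition.
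\end{proof}

\section{Periodic orbits along a given segment}

We keep the notation of Section 3. Here is Liao's closing lemma, stated
for the map $T$ and the dominated set $\Lambda$.

\begin{Proposition}[\cite{Liao1}, \cite{Gan}]\label{closing}
Given $a\in(0,c/2]$ and $\gamma>0$, there is $\sigma>0$ with the
following property. Let $\xi\in\Lambda$ and $k\ge1$ satisfy
$d(\xi,T^k\xi)<\sigma$ and
$$\Phi_j(\xi)\le-aj,\qquad\Psi_j(T^{k-j}\xi)\le-aj\qquad(1\le j\le k).$$
Then there is $q\in M$ with $T^kq=q$ and $d(T^iq,T^i\xi)<\gamma$ for
$0\le i\le k$.
\end{Proposition}

Call $x\in\mathcal H$ a {\it Pliss point} if $\Psi_n(T^{-n}x)\le-cn/4$
for all $n\ge0$.

\begin{Proposition}\label{segment}
There is a constant $C$ such that, whenever $x$ and $T^nx$ are Pliss
points and $n\ge0$, both $\Phi_n(x)$ and $\Psi_n(x)$ are at most
$C-cn/2$.
\end{Proposition}

\begin{proof}
All constants in this proof are independent of $x$ and $n$. Let $r$ be
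given by Proposition \ref{arcs}. Fix a finite set $X\subset\mathcal H$
such that each point of $\mathcal H$ is at distance less than $\eta(r)$
from a point of $X$, which can be taken to be Pliss if the given point
is.

\medskip
\noindent{\bf Step 1.} We insert the segment $x,\dots,T^nx$ into a
homoclinic orbit with controlled ends. Take a Pliss point $x'\in X$ near
$x$, and a point
$$u\in D^F_r(x')\cap D^E_r(x).$$
By (D3), (D4) and Proposition \ref{arcs}, $u\in\mathcal H$. The backward
orbit of $v=T^nu$ follows, within $\delta$, first the points
$T^nx,\dots,x$ and then the backward orbit of $x'$. Since $T^nx$ and $x'$
are Pliss points,
$$\Psi_j(T^{-j}v)\le-(c/4-\varepsilon)j\le-2\varepsilon j\qquad(j\ge0),$$
so (D4) applies at $v$. Take $x''\in X$ near $v$, and a point
$$w\in D^F_r(v)\cap D^E_r(x'').$$
Again $w\in\mathcal H$. With $z=T^{-n}w$ we have:
\begin{itemize}
\item[(i)] $d(T^iz,T^ix)\le2\delta$ for $0\le i\le n$;
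\item[(ii)] $\Psi_j(T^{-j}w)\le0$ for $j\ge0$;
\item[(iii)] $T^{-j}z$ and $T^jw$ tend to $p$ as $j\to+\infty$, uniformly
in $x$ and $n$.
\end{itemize}
The first two hold because the backward orbits of $w$ and $v$ are
$\delta$-close. For the third, note that
$d(T^{-j}z,T^{-j}x')\le2\delta e^{-\varepsilon j}$, that $w$ lies in the
compact arc $D^E_r(x'')\subset W^s(p)$, and that $X$ is finite.

\medskip
\noindent{\bf Step 2.} We close this orbit near $p$. Let
$\sigma\le\gamma$ be given by Proposition \ref{closing} for
$a=3\varepsilon$ and $\gamma=\min\{\delta,\eta(\delta)/2\}$. By (iii)
there is a constant $L_0$ such that $T^{-j}z$ and $T^jw$ are at distance
less than $\sigma/2$ from $p$ for all $j\ge L_0$. At these points
$\phi+3\varepsilon$ and $\psi+3\varepsilon$ are at most $-c/4$. Put
$b=T^{-L_0}z$ and $\ell=n+2L_0$. By Proposition \ref{arcs} and (ii),
there is a constant $C_1>0$ with
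$$\Phi_j(b)\le\varepsilon j+C_1,\qquad\Psi_j(T^{\ell-j}b)\le C_1
\qquad(j\ge0).$$
Add $L$ iterates at each end of the segment $b,\dots,T^\ell b$, by
setting
$$L=\lceil4(4\varepsilon\ell+C_1)/c\rceil,\qquad\xi=T^{-L}b,\qquad
k=\ell+2L.$$
Sum $\phi+3\varepsilon$ along the orbit of $\xi$. The first $L$ terms are
each at most $-c/4$. Every initial sum of the next $\ell$ terms is at
most $4\varepsilon\ell+C_1\le cL/4$. The last $L$ terms are negative.
Hence $\Phi_j(\xi)\le-3\varepsilon j$ for $j\le k$. Summing
$\psi+3\varepsilon$ backward from $T^k\xi$ gives in the same way
$\Psi_j(T^{k-j}\xi)\le-3\varepsilon j$.

Proposition \ref{closing} now provides a point $q=T^kq$, which belongs to
$\Lambda'$ by (D1). By (D1) and periodicity, $\Phi_j(q)$ and
$\Psi_j(T^{-j}q)$ are at most $-2\varepsilon j$ for all $j\ge0$. Thus $q$
is hyperbolic with splitting $E(q)\oplus F(q)$, and both parts of (D4)
apply at $q$. They also apply at $p$, and $d(p,q)<\eta(\delta)$. So
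$q\in P_f$ by (D3), and (U2) gives $\Phi_k(q),\Psi_k(q)\le-ck\le-cn$.

By (i), the middle part of the orbit of $q$ follows $x,\dots,T^nx$ within
$3\delta$. Hence $\Phi_n(x)$ and $\Psi_n(x)$ are at most
$$-cn+\varepsilon n+2N(L+L_0)\le
\Bigl(-c+\varepsilon+\frac{32N\varepsilon}c\Bigr)n+C\le C-\frac{cn}2$$
for a constant $C$, by the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $x\in\mathcal H$. Choose $G:\mathbb Z\to\mathbb R$ with
$G(i)-G(i-1)=\psi(T^ix)+c/4$. Then $T^ix$ is a Pliss point exactly when
$G(i)\le G(j)$ for all $j\le i$. The increments of $G$ are at most $-c/2$
for large $|i|$, so $T^ix$ is a Pliss point for all large $|i|$.

If $i<i+n$ are consecutive Pliss times, then $G(i+n-1)\ge G(i)$, and so
$\Psi_n(T^ix)\ge-cn/4-N$. Comparing with Proposition \ref{segment} gives
$n\le n_1:=4(C+N)/c$. Thus every orbit segment in $\mathcal H$ can be
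extended to one with Pliss endpoints by adding at most $n_1$ iterates at
each end. A second use of Proposition \ref{segment} yields
$$\Phi_n(x),\ \Psi_n(x)\le C+2Nn_1-cn/2\qquad(x\in\mathcal H,\ n\ge0).$$
These bounds extend to $\overline{\mathcal H}$, which is therefore
hyperbolic for $T$. By \eqref{dense}, $\Lambda$ is hyperbolic for $f$.
\end{proof}

\section{Proof of Theorem A}

Let $C_f(p)$ be structurally stable. If $\dim M=1$, then $p$ is a sink or
a source and $C_f(p)={\rm Orb}(p)$. So assume that $\dim M\ge2$ and,
replacing $f$ by $f^{-1}$ if necessary, that $p$ has index $1$. Take
$\mathcal V$, $m$ and $c$ from Proposition \ref{uniform}.

Bonatti and Crovisier \cite{BC} proved that, for all $g$ in a residual
subset of ${\rm Diff}(M)$, the chain class of every periodic point equals
its homoclinic class. Choose such diffeomorphisms $g_k\in\mathcal V$ with
$g_k\to f$. By Theorem \ref{criterion}, each $C_{g_k}$ is hyperbolic. A
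hyperbolic homoclinic class that is a chain class has local product
structure, so it is a basic set. In particular all periodic points of
$C_{g_k}$ belong to $P_{g_k}$.

\begin{Proposition}\label{limit}
The periodic points of $f$ in $C_f(p)$ are saddles of index $1$, and they
form an $(m,c)$-uniform set.
\end{Proposition}

\begin{proof}
Fix $n$, and let $s$ be the number of fixed points of $f^n$ in $C_f(p)$.
By (b), $g_k^n$ has exactly $s$ fixed points $q_k^1,\dots,q_k^s$ in
$C_{g_k}$. Along a subsequence $q_k^j\to q^j$ for every $j$. Then
$f^nq^j=q^j$, and $q^j\in C_f(p)$ by (a). By Lemma \ref{weak}, $q^j$ is
hyperbolic of index $1$. Hence the stable and unstable spaces converge,
and (U1) and (U2) pass to the limit.

For large $k$, the map $g_k^n$ has only one fixed point near the
hyperbolic fixed point $q^j$ of $f^n$. So $q^1,\dots,q^s$ are distinct,
and they exhaust the fixed points of $f^n$ in $C_f(p)$.
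\end{proof}

\begin{proof}[Proof of Theorem A]
The set $C_{g_1}$ is a finite union of basic sets of $g_1^m$. In a basic
set, transitivity lets us complete any orbit segment to a periodic pseudo
orbit, with prescribed precision, in a bounded number of steps. The
shadowing lemma then gives a periodic orbit in the set. The conjugacy
carries this property to $T=f^m$ on $C_f(p)$, in the following form. For
every $\gamma>0$ there is $L$ such that, for all $x\in C_f(p)$ and
$n\ge1$, some $q\in C_f(p)$ satisfies
$$T^\ell q=q\ \text{ for some }\ell\in[n,n+L],\qquad
d(T^iq,T^ix)<\gamma\quad(0\le i\le n).$$

In particular, periodic points are dense in $C_f(p)$. By Proposition
\ref{limit}, their splittings extend to a continuous dominated splitting
$E\oplus F$ over $C_f(p)$. Define $\phi,\psi,\Phi_n,\Psi_n$ and $N$ as in
Section 3, and choose $\gamma$ so that $\phi$ and $\psi$ vary by less
than $c/2$ between $\gamma$-close points. Applying (U2) to $q$ gives
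$$\Phi_n(x),\ \Psi_n(x)\le-c\ell+NL+cn/2\le NL-cn/2$$
for all $x\in C_f(p)$ and $n\ge1$. Thus $E$ is contracting and $F$ is
expanding, and $C_f(p)$ is hyperbolic.
\end{proof}

\end{document}
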